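\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Rod}{\mathcal{R}_{\Lambda}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Stable closed Kirchhoff rods]
{The stable critical points of the Kirchhoff energy among closed rods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kirchhoff rod; stability; Morse index; shooting method.}
\subjclass[2020]{74K10, 53A04, 58E05, 49K15}

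\begin{abstract}
We determine all local and global minimizers of the bending and twisting energy
among closed elastic rods, for every ratio $\beta$ of twisting to bending
stiffness. By linearizing a shooting problem we compute the Morse index of every
critical rod. It follows that no knotted rod is stable. Noncircular stable rods
exist if and only if $\beta>11/8$, and they all belong to one family, which joins
the circle to the figure-eight.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma:\R/2\pi\Z\to\R^3$ be a closed curve parameterized by arc length, with
tangent $T=\gamma'$ and curvature $\kappa=|T'|$. A \textit{rod} is a pair
$(\gamma,u)$, where the function $u$ is the rate at which the cross sections turn
about $T$. The \textit{bending energy} and the \textit{Kirchhoff energy} are
\[
\W(\gamma):=\int_\gamma\kappa^2\,ds,\qquad
\EE(\gamma,u):=\W(\gamma)+\beta\int_\gamma u^2\,ds ,
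\]
where $\beta>0$ is the ratio of the twisting stiffness to the bending stiffness.

Let $\Sigma(T)\in\R/4\pi\Z$ be the signed area enclosed by $T$ on the unit
sphere, and put $\omega(\gamma):=\Sigma(T)/2\pi-1\in\R/2\Z$. For an embedded curve
this is the writhe modulo $2$, see \cite{Ful}. Once the ends of a rod are glued
together, the quantity $\frac1{2\pi}\int u\,ds+\omega(\gamma)$ is preserved by all
deformations. For $\Lambda\in\R$ we therefore consider the class
\[
\Rod:=\Big\{(\gamma,u)\in H^2\times L^2 \ \Big|\ |\gamma'|\equiv1,\quad
\frac1{2\pi}\int_\gamma u\,ds+\omega(\gamma)\equiv\Lambda \pmod 2\Big\}.
\]
This is the classical model, in which the rod may pass through itself. Taking the
mirror image changes the signs of $u$, $\omega$ and $\Lambda$. A rod is called
\textit{stable} if it is a local minimizer of $\EE$ in its class $\Rod$. In the
statements below we identify rods that differ by a proper rigid motion or a shift
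of the parameter.

Ivey and Singer \cite{IS} found all critical points of $\EE$. Their centerlines
form infinitely many one-parameter families and realize every torus knot. As far
as we know, the following problems have remained open:
\begin{itemize}
\item[(A)] \textit{What is the Morse index of a critical rod?}
\item[(B)] \textit{Which rod minimizes $\EE$ in $\Rod$, and is it unique?}
\item[(C)] \textit{Which rods are stable? Can twist stabilize a knot?}
\end{itemize}
This paper answers the three questions for all $\beta$ and $\Lambda$.

At a critical point $u$ is constant, and $m:=\beta u$ is called the
\textit{twisting moment}. The index of a circular rod is classical
(Lemma~\ref{lem:circle}). For any other critical rod $\kappa$ is not constant, and
we write $2\pi/n$ for its least period. Our first result solves (A).

\begin{theorem}\label{thm:index}
Let $(\gamma,u)$ be a noncircular critical point of $\EE$ in $\Rod$. Then
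$n\ge2$, and the Morse index of $(\gamma,u)$ equals
\[
2n-3\quad\text{if }\ \beta<\beta_*,\qquad\qquad 2n-4\quad\text{if }\ \beta\ge\beta_* .
\]
The number $\beta_*>1$ is given explicitly by \eqref{eq:betastar}.
\end{theorem}

Thus a noncircular rod can be stable only if $n=2$. These rods are described as
follows.

\begin{theorem}\label{thm:family}
The critical rods with $n=2$ are the rods $(\Gamma_\omega,m(\omega)/\beta)$,
$0<\omega\le1$, and their mirror images. Here $\Gamma_\omega$ and $m(\omega)$ do
not depend on $\beta$ and have the following properties.
\begin{itemize}
\item[(i)] The curves $\Gamma_\omega$ form a continuous path from the unit circle
$\Gamma_0$ to the planar figure-eight elastica $\Gamma_1$, and
$\omega(\Gamma_\omega)=\omega$.
\item[(ii)] We have $m\in C^1([0,1])$, $m(0)=\sqrt3$, $m(1)=0$ and
$m'(\omega)=-\beta_*(\omega)$, where $\beta_*(\omega)$ is the threshold of
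$\Gamma_\omega$ in Theorem~\ref{thm:index}.
\item[(iii)] The function $\beta_*$ increases strictly from $\beta_*(0)=11/8$ to
$\beta_*(1)=2$.
\end{itemize}
\end{theorem}

For problem (B) it suffices to consider $0\le\Lambda\le1$.

\begin{theorem}\label{thm:global}
Let $\beta>0$ and $0\le\Lambda\le1$. The minimizer of $\EE$ in $\Rod$ is unique,
up to the mirror image when $\Lambda=1$. It is
\begin{itemize}
\item[(i)] the circle $(\Gamma_0,\Lambda)$ if $\beta\Lambda\le\sqrt3$;
\item[(ii)] the rod $(\Gamma_\omega,m(\omega)/\beta)$ if $\beta\Lambda>\sqrt3$,
where $\omega$ is the smallest solution of $\omega+m(\omega)/\beta=\Lambda$ in $(0,1]$.
\end{itemize}
Moreover, every closed $H^2$ curve $\gamma$ of length $2\pi$ with
$\omega(\gamma)\equiv\pm\omega$, $0\le\omega\le1$, satisfies
\begin{equation}\label{eq:sharp}
\W(\gamma)\ \ge\ \W(\Gamma_\omega)=2\pi+4\pi\int_0^\omega m(x)\,dx ,
\end{equation}
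with equality only for $\Gamma_\omega$ and its mirror image.
\end{theorem}

The sharp inequality \eqref{eq:sharp} leads to our main result. It solves (C),
including the cases in which the second variation degenerates.

\begin{theorem}\label{thm:stable}
A closed rod is stable if and only if it is, up to the mirror image, one of the
following:
\begin{itemize}
\item[(i)] the circle $(\Gamma_0,m/\beta)$ with $|m|<\sqrt3$, or with
$|m|=\sqrt3$ and $\beta>11/8$;
\item[(ii)] a rod $(\Gamma_\omega,m(\omega)/\beta)$ with $0<\omega<1$ and
$\beta>\beta_*(\omega)$;
\item[(iii)] the untwisted figure-eight $(\Gamma_1,0)$, with $\beta\ge2$.
\end{itemize}
In particular, no stable rod is knotted or multiply covered, and for
$\beta\le11/8$ every stable rod is a circle.
\end{theorem}

A round isotropic wire with Poisson ratio $\nu\ge0$ has $\beta=1/(1+\nu)\le1$.
Such a wire therefore needs self-contact to hold any closed shape other than the
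circle.

Problem (C) has a long history. For $\beta=0$, Langer and Singer \cite{LS85} proved
that the once covered circle is the only stable closed elastica in $\R^3$. With
twist, the threshold $\sqrt3$ for the circle was found by Michell in 1889 and
rediscovered by Zajac \cite{Zaj}; see \cite{Gor} for the history and \cite{IS,Kaw}
for proofs. The value $11/8$, at which the bifurcation from the circle changes
direction, goes back to Le Bret's work on circular DNA \cite{LeB}. Ivey and Singer
\cite{IS} showed that a large twisting stiffness stabilizes the figure-eight, with
the threshold $2$. So the three constants in Theorem~\ref{thm:stable} are known, but
they come from a local analysis at two planar curves. For nonplanar rods, Tobias,
Swigon and Coleman \cite{TSC,CST} gave stability criteria in terms of the slope of
the link--writhe diagram and the least bending energy at given writhe. These
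criteria, like the index in \cite{HMM}, were evaluated numerically along particular
branches. See \cite{BR,GJC} for recent computational and geometric treatments. The
recent results on elastic knots \cite{Miu,RvdM} concern a different problem, in
which there is no twist and self-crossing is forbidden.

There are two difficulties. One has to control the second variation along infinitely
many families of nonplanar curves. Moreover, each family is defined only
implicitly, by an equation between elliptic integrals of the third kind.

We start from the shooting method by which Yoshizawa \cite{Yos} classified pinned
planar elasticae. There the Lagrange multiplier is one of the shooting parameters,
a first integral turns the boundary conditions into scalar equations for complete
elliptic integrals, and the minimizer is found by comparing energies. In our
problem the multipliers are the force and the twisting moment. The shooting recovers
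the disc of solutions in \cite{IS} (see also \cite{LS96}), which we derive again in
suitable coordinates. We then linearize the shooting problem. This shows that the
nullity is constant along each family, so that the index can be read off at a
circle. In addition, each family solves a rational system of differential equations
(Lemma~\ref{lem:flow}), which gives the formula for $\beta_*$ and its monotonicity.
This system is an isoperiodic deformation in the spirit of \cite{CI}. The relation
between the index and the slope of a branch is the one familiar from \cite{Mad}, and
our final comparison argument follows the idea of the criterion in \cite{TSC}.

Section~\ref{sec:pre} contains the variation formulas and the facts on elliptic
integrals that we need. In Section~\ref{sec:rep} we solve the shooting problem and
prove the four theorems. The existence of minimizers is shown in the Appendix.

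\section{Preliminaries}\label{sec:pre}

\subsection{Euler--Lagrange equation and second variation}

We shall dilate rods, which does not change the index, so we allow any length $L$
here. Modulo translations, a closed curve is a map $T\in H^1(\R/L\Z;S^2)$ with
$\int T\,ds=0$. This constraint is regular because $T$ is not constant, and the
tangent space is
\[
\HH:=\Big\{\xi\in H^1(\R/L\Z;\R^3)\ \Big|\ \xi\cdot T=0,\ \int_0^L\xi\,ds=0\Big\}.
\]
The first variation of the enclosed area is
$\Sigma'(\xi)=\int\det(T,\xi,T')\,ds$.

Split $u$ into its mean value $\bar u$ and the remainder $\tilde u$. Then
$\EE=\W+\beta L\bar u^2+\beta\int\tilde u^2\,ds$, and $L\bar u+\Sigma$ is locally
constant on $\Rod$. Hence a rod is critical if and only if $u$ is constant and, with
$m=\beta u$ and some $F\in\R^3$, the map $T$ is a critical point of
$\frac12\W-m\Sigma+F\cdot\int T\,ds$. This means that
\begin{equation}\label{eq:EL}
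T''-m\,T\times T'+(\kappa^2+F\cdot T)\,T=F .
\end{equation}
Solutions are analytic. Differentiating the same functional twice along the
geodesic variation $\exp_T(\varepsilon\xi)$, we obtain the quadratic form
\[
\II(\xi):=\int_0^L\Big(|\xi'|^2-m\det(T,\xi,\xi')-(\kappa^2+F\cdot T)|\xi|^2\Big)ds .
\]
The variable $\tilde u$ contributes a positive term, so the Morse index of the rod
is the index of
\begin{equation}\label{eq:hess}
\II(\xi)+\frac\beta L\,\Sigma'(\xi)^2,\qquad \xi\in\HH .
\end{equation}

\begin{lemma}\label{lem:circle}
Let $L=2\pi$ and $T=(\cos ks,\sin ks,0)$ with an integer $k\ge1$. Write
$\xi=x\,e_3\times T+y\,e_3$, and let $\HH^l\subset\HH$ consist of the fields for
which $x$ and $y$ have frequency $l\ge0$. Then $\Sigma'=0$ on $\HH$, the spaces
$\HH^l$ are $\II$-orthogonal, and the following hold.
\begin{itemize}
\item[(i)] The form $\II$ vanishes on $\HH^0$ and on $\HH^k$, which have
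dimensions $1$ and $2$.
\item[(ii)] Let $l\ne0,k$. On $\HH^l$ the form $\II$ is positive definite if
$l^2>k^2+m^2$. It is nonnegative with nullity $2$ if $l^2=k^2+m^2$, and
nondegenerate with index $2$ if $l^2<k^2+m^2$.
\end{itemize}
In particular, the index is positive if $k\ge2$.
\end{lemma}

\begin{proof}
Here $F=-mke_3$, $\Sigma'(\xi)=-k\int y\,ds$ and
\[
\II(\xi)=\int_0^{2\pi}\big(x'^2+y'^2-k^2y^2-m(xy'-yx')\big)\,ds .
\]
The constraint $\int\xi\,ds=0$ removes the frequency $0$ from $y$ and the frequency
$k$ from $x$. This gives (i). For the other frequencies $\II$ is represented on
$\mathbb{C}^2$ by a Hermitian matrix with diagonal entries $l^2$, $l^2-k^2$ and
off-diagonal entries $\pm iml$. Its determinant is $l^2(l^2-k^2-m^2)$.
\end{proof}

\subsection{Elliptic integrals}

Let $\K=\K(p)$ and $\E=\E(p)$ be the complete elliptic integrals with modulus
$p\in(0,1)$; see \cite{BF} for their standard properties. Put $\lambda:=2\K/\pi$ and
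\[
v_1:=-\lambda^2\frac\E\K,\qquad v_2:=v_1+\lambda^2(1-p^2),\qquad v_3:=v_1+\lambda^2 ,
\]
and define $a$, $b$, $c$ by
\begin{equation}\label{eq:Q}
Q(z):=(z-v_1)(z-v_2)(z-v_3)=z^3+az^2+bz+c .
\end{equation}
The function
\begin{equation}\label{eq:v}
v(s):=v_1+\lambda^2\dn^2(\lambda s+\K,p)
\end{equation}
has least period $\pi$, range $[v_2,v_3]$ and mean value zero, so that
$v_1<v_2<0<v_3$. It satisfies $v(0)=v_2$ and
\begin{equation}\label{eq:vode}
v'^2=-4Q(v),\qquad v''=-2Q'(v).
\end{equation}

We replace $p$ by a variable $t$ with $dp/dt=p(1-p^2)\lambda^2$, so that
$t\to-\infty$ as $p\to0$. A dot denotes the derivative with respect to $t$.

\begin{lemma}\label{lem:halphen}
\begin{itemize}
\item[(i)] We have $\dot a=b$, $\dot b=6c$ and $\dot c=4ac-b^2$. Equivalently,
\begin{equation}\label{eq:Qdot}
z\,\dot Q(z)=(bz+2c)\,Q'(z)-2b\,Q(z).
\end{equation}
\item[(ii)] We have $v_2+v_3>0$, $b<0$, $c<0$ and $a<1$. The function $-v_1-v_3$
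has negative derivative, tends to $1$ as $p\to0$, and vanishes at the modulus $p_0$
with $2\E=\K$.
\item[(iii)] The function $r:=c/b$ tends to $2/3$ as $p\to0$, and
$0<\dot r<-b/6$.
\end{itemize}
\end{lemma}

\begin{proof}
The formulas $d\K/dp=(\E-(1-p^2)\K)/(p(1-p^2))$ and $d\E/dp=(\E-\K)/p$ give
\[
\frac{d}{dt}\log(v_3-v_1)=-2v_2,\quad \frac{d}{dt}\log(v_3-v_2)=-2v_1,\quad
\dot v_1=\lambda^4\Big(1-p^2-\frac{\E^2}{\K^2}\Big).
\]
This is Halphen's classical system \cite{Hal}, namely
$\dot v_1=v_2v_3-v_1v_2-v_1v_3$ and its cyclic permutations. Taking symmetric
functions yields (i).

As $p\to0$ we have $(v_1,v_2,v_3)\to(-1,0,0)$. Moreover
$\dot v_2+\dot v_3=-2v_2v_3>0$ and $\dot v_1+\dot v_3=-2v_1v_3>0$. Since
$b=v_1(v_2+v_3)+v_2v_3$, $c=-v_1v_2v_3$ and $\dot a=b$, we obtain (ii).

From $\E/\K=1-p^2/2-p^4/16+O(p^6)$ we get $b\sim-3p^4/8$ and $c\sim-p^4/4$, so
$r\to2/3$. By (i), $\dot r=4ar-6r^2-b$. The functions $\dot r$ and $f:=\dot r+b/6$
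are thus bounded as $t\to-\infty$, and they satisfy
\[
\ddot r=(4a-12r)\,\dot r-2br,\qquad \dot f=(4a-12r)f+b\big(r-\tfrac23a\big).
\]
The coefficient $4a-12r$ tends to $-4$. By variation of constants from $-\infty$,
each of the two functions has the sign of its forcing term. The first equation gives
$\dot r>0$. Hence $r>2/3>2a/3$, and the second gives $f<0$.
\end{proof}

\begin{lemma}\label{lem:G}
For $z\in(v_1,v_2)\cup(v_3,\infty)$ let
$G(z):=\sqrt{Q(z)}\int_0^\pi(z-v(s))^{-1}ds$. Then $G(z)\to0$ as $z\downarrow v_1$,
$G(z)\to\pi$ as $z\downarrow v_3$, and
\begin{equation}\label{eq:dG}
dG=\frac\pi2\,\frac{z\,dz+(bz+2c)\,dt}{\sqrt{Q(z)}} .
\end{equation}
\end{lemma}

\begin{proof}
The first limit is clear. The second follows from
$v(\frac\pi2+s)=v_3-Q'(v_3)s^2+O(s^4)$. Using \eqref{eq:vode} and expanding $Q$
about $z$, we find
\[
\frac14\Big(\frac{v'}{z-v}\Big)'=\frac{Q'(z)}{2(z-v)}-\frac{Q(z)}{(z-v)^2}-\frac{z-v}2 .
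\]
Integration over $[0,\pi]$ gives $\partial_zG=\pi z/(2\sqrt Q)$, since $v$ has mean
value zero. By \eqref{eq:Qdot}, the functions $\partial_tG$ and
$\pi(bz+2c)/(2\sqrt Q)$ have the same $z$-derivative. Near $z=v_i$, $i=1,3$, both
are series in odd powers of $\sqrt{z-v_i}$. Hence they are equal.
\end{proof}

\section{Representation formulas and stability}\label{sec:rep}

Consider a noncircular critical rod, and put $M:=T\times T'+mT$. By \eqref{eq:EL} we
have $M'=T\times F$, and $\kappa^2-2F\cdot T$ is constant. If $F=0$, then $M$ is
constant and $Lm=M\cdot\int T\,ds=0$, so $\gamma$ is a circle. If $F\ne0$ and
$F\cdot T$ is constant, this constant is zero and $\gamma$ is again a circle. After a
rotation we may therefore assume that
\[
F=-2Re_3,\quad R>0,\qquad\text{and that}\quad w:=T\cdot e_3\ \text{ is not constant}.
\]
Put $v:=\frac12F\cdot T=-Rw$. After a translation there are constants $j$ and $a$
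such that
\begin{equation}\label{eq:integrals}
T\times T'+mT=\gamma\times F+je_3,\qquad \kappa^2=4v+4a-m^2 .
\end{equation}
As in \cite{Yos}, the first identity expresses the position through the solution of
the differential equation.

We have $e_3\cdot(T\times T')=j-mw$, and hence $w'^2+(j-mw)^2=\kappa^2(1-w^2)$.
This identity and the third component of \eqref{eq:EL} say that $v$ solves
\eqref{eq:vode} for the cubic $Q(z)=z^3+az^2+bz+c$, where $b$ and $c$ are determined
by
\begin{equation}\label{eq:jm}
jm=2\Big(R+\frac bR\Big),\qquad j^2+m^2=4\Big(a+\frac c{R^2}\Big).
\end{equation}
With $A:=(j+m)/2$ and $B:=(j-m)/2$, the relations \eqref{eq:jm} are equivalent to
\begin{equation}\label{eq:AB}
Q(R)=R^2A^2,\qquad Q(-R)=R^2B^2 .
\end{equation}

The function $v$ is periodic and not constant, so it oscillates between two simple
roots of $Q$. Its mean value is zero because $\gamma$ is closed. We dilate the rod so
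that $v$ has least period $\pi$; then $L=n\pi$. After a shift of $s$, the cubic $Q$
and the function $v$ are those of \eqref{eq:Q} and \eqref{eq:v} for some $p$. From
$|v|\le R$ and $Q(-R)\ge0$ we get $v_3\le R\le-v_1$. By \eqref{eq:AB} there are
unique $X,Y\in\R$ with
\begin{equation}\label{eq:XY}
\begin{aligned}
X^2&=R-v_3, & RA&=X\sqrt{(R-v_1)(R-v_2)},\\
Y^2&=-v_1-R,\qquad & RB&=Y\sqrt{(R+v_2)(R+v_3)} .
\end{aligned}
\end{equation}
Both square roots are positive, and $X^2+Y^2=-v_1-v_3<1$, by
Lemma~\ref{lem:halphen}(ii).

Conversely, let $(X,Y)$ belong to the open unit disc $\DD$. By
Lemma~\ref{lem:halphen}(ii), the equations \eqref{eq:XY} define $p\in(0,p_0]$, $R$,
$A$, $B$, and hence $j=A+B$ and $m=A-B$, as analytic functions on $\DD$. We shoot
from
\begin{equation}\label{eq:ivp}
T(0)=\Big(\sqrt{1-w_0^2},\,0,\,w_0\Big),\qquad
T'(0)=\frac{j-mw_0}{\sqrt{1-w_0^2}}\,e_2,\qquad w_0:=-\frac{v_2}R\in(0,1),
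\end{equation}
solving \eqref{eq:EL} with $F=-2Re_3$. Since $Q(v_2)=0$, this solution has the
prescribed constants $j$ and $a$, so $-Rw$ is the function \eqref{eq:v}. The point
$(-X,-Y)$ gives the mirror image. It remains to decide when the curve closes.

\subsection{Solutions to the closing condition}

The quantities $w$, $w'$ and $e_3\cdot(T\times T')$ have period $\pi$. By uniqueness
for \eqref{eq:EL}, there is a rotation $\rho$ about $e_3$ with
$T(s+\pi)=\rho T(s)$. Then $\gamma(s+\pi)=\rho\gamma(s)$, by \eqref{eq:integrals} and
$\int_0^\pi w\,ds=0$. To compute $\rho$, define analytic functions on $\DD$ by
\begin{align*}
\varphi&:=\pi\int_0^X\frac{(v_3+x^2)\,dx}{\sqrt{(v_3-v_1+x^2)(v_3-v_2+x^2)}},\\
\psi&:=\pi\int_0^Y\frac{(-v_1-y^2)\,dy}{\sqrt{(v_2-v_1-y^2)(v_3-v_1-y^2)}},
\qquad\qquad \Theta:=\pi+\varphi+\psi .
\end{align*}
Both integrands are positive. If $XY\ne0$, Lemma~\ref{lem:G} shows that
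$\varphi=(\sgn X)(G(R)-\pi)$ and $\psi=-(\sgn Y)G(-R)$. In this case $T$ avoids
$\pm e_3$, and its azimuth has derivative
\[
\frac{j-mw}{1-w^2}=\frac{RA}{R-v}+\frac{RB}{R+v}.
\]
Hence $\rho$ is the rotation through $\Theta$. By continuity this holds on all of
$\DD$. We have proved the first part of the following statement.

\begin{proposition}\label{prop:closed}
Up to dilation, the noncircular critical rods with $n$ periods are given by the
points of $\DD$ with $n\Theta\in2\pi\Z$. For these rods,
\begin{equation}\label{eq:Sigma}
\Sigma\equiv n\,(2\pi+2\varphi-\pi m)\pmod{4\pi}.
\end{equation}
\end{proposition}

\begin{proof}
If $X\ne0$, then $\Sigma$ is the integral of $1-w$ times the derivative of the
azimuth. This product equals $2RA/(R-v)-m$, which gives \eqref{eq:Sigma}. By
Lemma~\ref{lem:flow} below, a level set of $\Theta$ is a regular curve. It does not
run along $\{X=0\}$, where $\varphi=0$, because $\dot\varphi\neq0$ at its points with
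$m\ne0$. So the case $X=0$ follows by continuity.
\end{proof}

The closed rods thus come in families, the level curves of $\Theta$. We define
\begin{equation}\label{eq:betastar}
D:=\frac{rm^2-b}{R^2}>0,\qquad \beta_*:=1+\frac1D=1+\frac{bR^2}{cm^2-b^2}.
\end{equation}

\begin{lemma}\label{lem:flow}
The pair $(\Theta,m)$ is a system of local coordinates at every point of $\DD$.
Where $m\ne0$, the level curves of $\Theta$ are parameterized by $t$, and along them
\begin{equation}\label{eq:flow}
\frac{\dot R}R=\frac{2b}{m^2}(1-D),\qquad
\frac{\dot m}m=\frac{2b}{m^2}(1+D),\qquad \dot\varphi=\frac{\pi b}m .
\end{equation}
\end{lemma}

\begin{proof}
Let $XY\ne0$. By \eqref{eq:dG} and \eqref{eq:AB},
\[
d\varphi=\frac{\pi\big(R\,dR+(2c+bR)\,dt\big)}{2RA},\qquad
d\psi=-\frac{\pi\big(R\,dR+(2c-bR)\,dt\big)}{2RB},
\]
and therefore
\begin{equation}\label{eq:dTheta}
d\Theta=\frac{\pi}{2RAB}\Big(jbR\,dt-m\,(R\,dR+2c\,dt)\Big).
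\end{equation}
Let $\vartheta$ be the polar angle of $(X,Y)$. On a circle $t=\text{const}$ we have
$dR=-2XY\,d\vartheta$, so $\partial_\vartheta\Theta=\pi m\,XY/(AB)$. By
\eqref{eq:XY}, the factor $XY/(AB)$ extends to a positive analytic function on $\DD$.
Hence $t$ parameterizes the level curves wherever $m\ne0$, and by continuity it is
enough to prove \eqref{eq:flow} for $XY\neq0$.

Along a level curve, \eqref{eq:dTheta} gives $R\dot R+2c=bRj/m$. With \eqref{eq:jm}
this is the first formula of \eqref{eq:flow}. It also gives
\[
R\dot R+2c+bR=\frac{2bRA}m,\qquad R\dot R+2c-bR=\frac{2bRB}m ,
\]
and hence the third formula. Differentiating \eqref{eq:AB} and using
\eqref{eq:Qdot}, we now find
\[
\frac{d}{dt}(RA)=\frac{b\,Q'(R)}{mR}-bA,\qquad
\frac{d}{dt}(RB)=-\frac{b\,Q'(-R)}{mR}+bB .
\]
By \eqref{eq:jm}, their difference is
$\frac{d}{dt}(Rm)=b(6R^2+2b)/(mR)-bj=4bR/m$. This proves the second formula. In
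particular $\dot m\ne0$, so $(\Theta,m)$ are local coordinates where $m\ne0$.

Suppose that $m=0$ and $(X,Y)\ne(0,0)$. Then $A=B\ne0$, so $(t,R)$ are local
coordinates, and $d\Theta$ is a nonzero multiple of $dt$. By \eqref{eq:jm} we have
$R^2=-b$ and $j\,\partial_Rm=4$. So $d\Theta$ and $dm$ are independent. Finally, at
the origin $\partial_X\Theta$, $\partial_Y\Theta$ and $\partial_Xm$ are positive,
while $\partial_Ym$ is negative.
\end{proof}

\begin{lemma}\label{lem:limit}
We have $0<\Theta<2\pi$ on $\DD$. In particular $n\ge2$, and $n=2$ corresponds to
$\Theta=\pi$. If $n\Theta\in2\pi\Z$ on a connected level curve, then this curve
contains a sequence of rods that converges smoothly to a circular rod. After dilation
to length $2\pi$, the limit is covered $k$ times, where $0<k<n$, and its moment
satisfies $k^2+m^2=n^2$.
\end{lemma}

\begin{proof}
As $p\to0$, the integrands of $\varphi$ and $\psi$ tend to $|x|/\sqrt{1+x^2}$ and
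$1$. The first is bounded by $1$. The second is bounded by $z/(z^2-v_2^2)^{1/2}$,
where $z=-v_1-y^2$, and is therefore uniformly integrable. Hence $\Theta$ extends
continuously to $\partial\DD$, with
\begin{equation}\label{eq:boundary}
\varphi=\pi(\sgn X)\big(\sqrt{1+X^2}-1\big),\qquad \psi=\pi Y\qquad\text{on }\partial\DD .
\end{equation}
Since $\sqrt{1+X^2}+\sqrt{1-X^2}\le2$, the boundary values of $\Theta$ lie in
$[0,2\pi]$. They equal $0$ or $2\pi$ when $X=0$.

By Lemma~\ref{lem:flow}, every connected level curve contains a point with $m\ne0$.
From there $m^2$ increases as $t$ decreases, so the curve continues for
$t\to-\infty$ and accumulates at a point of $\partial\DD$. Thus
$\Theta(\DD)\subset[0,2\pi]$. As $d\Theta\neq0$, the set $\Theta(\DD)$ is open, which
proves the first assertion.

At the accumulation point we therefore have $X\ne0$. The corresponding limits are
$R=X^2>0$, $a=1$ and $b=c=0$, so that $jm>0$ and $j^2+m^2=4$ by \eqref{eq:jm}. The
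solutions of \eqref{eq:ivp} converge to $(\cos js,\sin js,0)$, which has period
$n\pi$. Hence $|j|=2k/n$ with $0<k<n$. Dilation to length $2\pi$ multiplies $j$ and
$m$ by $n/2$.
\end{proof}

\subsection{Morse index of critical rods}

Consider a point of $\DD$ with $n\Theta\in2\pi\Z$, and let $L=n\pi$. The operator
$(S\xi)(s):=\rho^{-1}\xi(s+\pi)$ acts on $\HH$, preserves $\II$ and $\Sigma'$, and
satisfies $S^n=\mathrm{id}$. We obtain an $\II$-orthogonal decomposition
\[
\HH=\HH_0\oplus\HH_1,\qquad \HH_0:=\ker(S-\mathrm{id}),\qquad
\HH_1:=\ker(\mathrm{id}+S+\dots+S^{n-1}),
\]
and $\Sigma'$ vanishes on $\HH_1$. Note that $\rho\ne\mathrm{id}$ by
Lemma~\ref{lem:limit}.

\begin{lemma}\label{lem:kernel}
The kernel of $\II$ on $\HH_1$ is spanned by $e_1\times T$ and $e_2\times T$. The
kernel of $\II$ on $\HH_0$ is spanned by $e_3\times T$ and $T'$.
\end{lemma}

\begin{proof}
Let $\xi$ lie in one of these kernels, and hence in the kernel of $\II$ on $\HH$.
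By the multiplier rule there is a vector $\delta F$ such that $(\xi,\delta F)$ solves
the linearization of \eqref{eq:EL} with $m$ fixed. This vector is determined by
$\xi$, since $T$ is not constant.

The solutions of the linearized equation form a space of dimension $7$,
corresponding to the data $(T,T',F)\in TS^2\times\R^3$. The functions
\[
R=\tfrac12|F|,\qquad j=-M\cdot F/|F|,\qquad a=\tfrac14(\kappa^2+m^2)-\tfrac12F\cdot T
\]
of these data are first integrals and are invariant under rotations. So their
variations $\delta R$, $\delta j$, $\delta a$ are $S$-invariant linear forms on the
solution space. These forms are independent. Indeed, $\delta R\not\equiv0$, and if we
vary only $T'$, then $\delta R=0$, $\delta j=(e_3\times T)\cdot\delta T'$ and
$\delta a=\frac12T'\cdot\delta T'$. The vectors $e_3\times T$ and $T'$ are
independent at any point with $w'\ne0$. Hence the common kernel of the three forms
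has dimension $4$, and it is spanned by the independent solutions
$(e_i\times T,e_i\times F)$, $i=1,2,3$, and $(T',0)$. The first two of these fields
lie in $\HH_1$ and the last two in $\HH_0$. It remains to show that
$\delta R=\delta j=\delta a=0$ for our $\xi$.

If $\xi\in\HH_1$, this follows from the $S$-invariance of the three forms.

Let $\xi\in\HH_0$. Then $\rho\,\delta F=\delta F$, so $\delta F$ is parallel to
$e_3$. Choose solutions $T_\varepsilon$ of \eqref{eq:EL} on $\R$, with moment $m$ and
force $F+\varepsilon\,\delta F$, whose derivative at $\varepsilon=0$ is $\xi$. Each
of them has a cubic $Q_\varepsilon$ and satisfies
$T_\varepsilon(s+\ell_\varepsilon)=\rho_\varepsilon T_\varepsilon(s)$, where
$\ell_\varepsilon$ is the period of $v_\varepsilon$. We differentiate this identity
and use $S\xi=\xi$. The third component gives $\delta\ell=0$, and then
$\delta\rho=0$. The mean value of $v_\varepsilon$ is also stationary, because
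$\int\xi\,ds=0$.

The period and the mean value are independent functions of the roots of the cubic, as
one sees by dilating and translating the roots. Hence $\delta v_i=\dot v_i\,\delta t$
for some $\delta t$. Define $(X_\varepsilon,Y_\varepsilon)$ by \eqref{eq:XY}, using
the roots of $Q_\varepsilon$. Differentiating \eqref{eq:XY} shows that
$(\delta t,\delta R,\delta A,\delta B)$ is the variation induced by the tangent
vector $(\delta X,\delta Y)$ of $\DD$. The rotation $\rho_\varepsilon$ depends only on
$(R,j,a,m)$, so $d\Theta$ and $dm$ both vanish on this vector. By
Lemma~\ref{lem:flow} the vector is zero, and thus $\delta R=\delta j=\delta a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We have $n\ge2$ by Lemma~\ref{lem:limit}. Move the rod along its level curve of
$\Theta$. Then $L$ and $S$ are fixed, while the closed subspaces $\HH_0$, $\HH_1$ of
$H^1$ and the form $\II$ vary continuously. This remains true in the circular limit
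of Lemma~\ref{lem:limit}. The form $\II$ is a compact perturbation of the $H^1$
scalar product. Hence the sum of its index and nullity is upper semicontinuous, and
its index does not change as long as the nullity does not. By Lemma~\ref{lem:kernel},
the indices of $\II$ on $\HH_0$ and on $\HH_1$ are constant along the level curve.

At the limit circle we apply Lemma~\ref{lem:circle} with $k^2+m^2=n^2$. There
$\HH_0$ consists of the frequencies divisible by $n$, and $\HH_1$ of the others. On
$\HH_1$ the nullity is $2$, and the negative directions come from $0<l<n$, $l\ne k$.
The nullity agrees with that in Lemma~\ref{lem:kernel}, so $\II$ has index $2(n-2)$
on $\HH_1$ along the whole level curve. On $\HH_0$ the circle has index $0$ and
nullity $3$. The nullity on the level curve is $2$, so the index on $\HH_0$ is at
most $1$ there.

Parameterize the level curve by $m$, and let $\eta:=\partial_mT\in\HH_0$.
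Differentiating the first variation gives $\II(\eta,\xi)=\Sigma'(\xi)$ for all
$\xi\in\HH$. By \eqref{eq:Sigma} and \eqref{eq:flow},
\begin{equation}\label{eq:slope}
\Sigma'(\eta)=n\Big(\frac{2\dot\varphi}{\dot m}-\pi\Big)
=L\Big(\frac1{1+D}-1\Big)=-\frac L{\beta_*},
\end{equation}
and by continuity this also holds where $m=0$. Thus $\II(\eta)<0$. It follows that
$\HH_0$ is the $\II$-orthogonal sum of $\R\eta$ and $\HH_0\cap\ker\Sigma'$, and that
$\II\ge0$ on the second summand. The form \eqref{eq:hess} has the same orthogonal
decomposition and agrees with $\II$ on $\ker\Sigma'$. Its value at $\eta$ is
$L(\beta-\beta_*)/\beta_*^2$. So its index is $2(n-2)+1$ if $\beta<\beta_*$, and
$2(n-2)$ otherwise.
\end{proof}

\subsection{Characterization of the rods with two periods}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
For $n=2$ the length is $2\pi$, so no dilation is needed. The closing condition is
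$\varphi+\psi=0$.

\smallskip\noindent
\textbf{Step 1.} \textsl{The family.}
The origin of $\DD$ is a solution. There $j=m=0$ and $2\E=\K$, and the curve is the
planar figure-eight elastica. Every other solution has $XY<0$, and up to the mirror
image we may assume that $X>0>Y$. Then $m=A-B>0$. For fixed $p<p_0$, the function
$\varphi+\psi$ is strictly increasing in $R$ by \eqref{eq:dTheta}. It is negative at
$R=v_3$ and positive at $R=-v_1$. So there is exactly one such solution for each
$p\in(0,p_0)$.

As $p\to0$, \eqref{eq:boundary} shows that $R$ tends to the root $\sqrt3/2$ of
$\sqrt{1+R}-1=\sqrt{1-R}$. Then $A\to(1+\sqrt3)/2$ and $B\to(1-\sqrt3)/2$, that is,
$j\to1$ and $m\to\sqrt3$. The curves tend to the unit circle.

By \eqref{eq:Sigma}, the number $\omega:=1+2\varphi/\pi-m$ represents
$\omega(\gamma)$. It tends to $0$ as $p\to0$ and to $1$ as $p\to p_0$. By
\eqref{eq:flow} we have $\dot\omega=-2bD/m>0$ and $dm/d\omega=-\beta_*$. At the circle,
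$D\to\frac23\cdot3\cdot\frac43=\frac83$. At the figure-eight, $m=0$ and $b=-R^2$, so
$D=1$. This proves (i), (ii) and the endpoint values in (iii). It remains to show
that $\dot D<0$.

\smallskip\noindent
\textbf{Step 2.} \textsl{If $D\ge1$, then $\dot D<0$.}
Write $D=P+U$ with $P:=-b/R^2>0$ and $U:=rm^2/R^2>0$. Then $b/m^2=-rP/U$. From
$\dot b=6rb$ and \eqref{eq:flow} we get
\[
\dot P=6rP-\frac{4rP^2}{U}(D-1),\qquad \dot U=\frac{\dot r}r\,U-8rPD .
\]
Lemma~\ref{lem:halphen}(iii) gives $\dot r<PR^2/6$ and $r>2/3$. Since
$\K\le2\E\le\pi$, we also have $R\le-v_1=4\K\E/\pi^2\le2$. Hence, for $D\ge1$,
\[
\frac{\dot D}{rP}\le6-8D+\frac{R^2}{6r^2}\,U\le6-8D+\frac32D<0 .
\]

\smallskip\noindent
\textbf{Step 3.} \textsl{We have $D>1$ for all $p<p_0$.}
By \eqref{eq:jm},
\[
D-1=\frac{m^2}{R^2}\Big(r-\frac{Rj}{2m}\Big).
\]
At the origin of $\DD$ we have $Q(z)=(z^2-R^2)(z-v_2)$, so $r=-v_2$. Near the origin,
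the definitions of $\varphi$ and $\psi$ together with \eqref{eq:XY} give
\[
\varphi=\frac{\pi RA}{2(R+r)}\,(1+o(1)),\qquad
\psi=\frac{\pi RB}{2(R-r)}\,(1+o(1)).
\]
Along our family it follows that $A/B\to-(R+r)/(R-r)$, that is, $j/m\to r/R$. Thus
$r-Rj/(2m)\to r/2>0$, and $D>1$ for $p$ close to $p_0$. If $D\le1$ at some earlier
time, Step 2 would force $D\le1$ at all later times. Therefore $D>1$ throughout, and
$\dot D<0$ by Step 2.
\end{proof}

\subsection{Comparison among critical rods}

We extend $\Gamma_\omega$ to $\omega\in\R$ with period $2$, letting $\Gamma_{-\omega}$
be the mirror image of $\Gamma_\omega$. This is consistent because $\Gamma_0$ and
$\Gamma_1$ are planar. For every $\omega$ the rod $(\Gamma_\omega,\Lambda-\omega)$
belongs to $\Rod$, and its energy is
\[
e(\omega):=\W(\Gamma_\omega)+2\pi\beta(\Lambda-\omega)^2 .
\]
The first variation gives $d\W=2m\,d\Sigma=4\pi m\,d\omega$ along the family. This
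proves the equality in \eqref{eq:sharp}, and shows that
\begin{equation}\label{eq:g}
e'(\omega)=4\pi g(\omega),\qquad g(\omega):=m(\omega)+\beta(\omega-\Lambda),
\qquad\text{for }0<\omega<1 .
\end{equation}
By Theorem~\ref{thm:family}, $g'=\beta-\beta_*$ is strictly decreasing, so $g$ is
strictly concave on $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
A minimizer exists by Proposition~\ref{prop:exist}, and its index is $0$. By
Lemma~\ref{lem:circle} and Theorems~\ref{thm:index} and \ref{thm:family}, it has the
form $(\Gamma_\omega,\Lambda-\omega)$ with $\omega\in\R$. So we have to minimize $e$.

Replacing $\omega$ by $\operatorname{dist}(\omega,2\Z)$ preserves $\W(\Gamma_\omega)$
and does not increase $|\Lambda-\omega|$. For $\omega\notin[0,1]$ the decrease is
strict, unless $\Lambda=0$ and $\omega\in[-1,0)$, or $\Lambda=1$ and
$\omega\in(1,2]$. In these cases the two rods are mirror images of each other. It is
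therefore enough to minimize $e$ on $[0,1]$.

We have $g(0)=\sqrt3-\beta\Lambda$ and $g(1)=\beta(1-\Lambda)\ge0$. If $g(0)\ge0$,
strict concavity gives $g>0$ on $(0,1)$, and the only minimum point is $0$. If
$g(0)<0$, let $\omega_1$ be the first zero of $g$. Then $g<0$ on $[0,\omega_1)$ and
$g>0$ on $(\omega_1,1)$, and the only minimum point is $\omega_1$. This proves (i) and
(ii).

To prove \eqref{eq:sharp}, fix $\omega\in[0,1]$ and take $\beta=2$. The function
$x\mapsto x+m(x)/2$ increases strictly from $\sqrt3/2$ to $1$ on $[0,1]$. Hence
$(\Gamma_\omega,m(\omega)/2)$ is the only minimizer for
$\Lambda=\omega+m(\omega)/2$. If $\omega(\gamma)\equiv\omega$, then
$(\gamma,m(\omega)/2)$ is a competitor with the same twisting energy. This gives the
inequality and its equality case. For $\omega(\gamma)\equiv-\omega$ we take the mirror
image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
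A stable rod has index $0$. After taking the mirror image and changing $\Lambda$ by an
even integer if necessary, it is therefore $(\Gamma_{\omega_0},\Lambda-\omega_0)$ with
$0\le\omega_0\le1$.

Such a rod is stable if and only if $\omega_0$ is a local minimum point of $e$.
Necessity holds because the rods $(\Gamma_\omega,\Lambda-\omega)$, suitably placed,
form a continuous path in $\Rod$. For sufficiency, let $(\gamma,u)\in\Rod$ be close to
the given rod. Then $\omega:=\Lambda-\bar u$ is close to $\omega_0$ and represents
$\omega(\gamma)$. By \eqref{eq:sharp} and the Cauchy--Schwarz inequality,
$\EE(\gamma,u)\ge e(\omega)\ge e(\omega_0)$.

Let $\omega_0=0$, so that the moment is $\beta\Lambda$. By symmetry we may assume that
$\Lambda\ge0$. The left derivative of $e$ at $0$ is $-4\pi(\sqrt3+\beta\Lambda)<0$,
and the right derivative is $4\pi(\sqrt3-\beta\Lambda)$. This decides the cases
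$\beta\Lambda\ne\sqrt3$. If $\beta\Lambda=\sqrt3$, then $g(0)=0$ and
$g'(0)=\beta-11/8$. By strict concavity, $g$ is positive just to the right of $0$ if
$\beta>11/8$, and negative otherwise. This gives (i).

Let $0<\omega_0<1$. A local minimum requires $g(\omega_0)=0$, that is,
$u=m(\omega_0)/\beta$. If $\beta>\beta_*(\omega_0)$, then $e''(\omega_0)>0$. Otherwise
$g<0$ to the right of $\omega_0$, and there is no local minimum. This gives (ii).

Let $\omega_0=1$. The function $\W(\Gamma_\omega)$ is even about $1$ and has derivative
zero there, so a local minimum requires $\Lambda=1$. Then $e$ is even about $1$,
$g(1)=0$ and $g'(1)=\beta-2$. By strict concavity, $g$ is negative just to the left of
$1$ if $\beta\ge2$, and positive otherwise. This gives (iii).

Finally, $m(\omega)\le2(1-\omega)$ implies $\W(\Gamma_\omega)\le6\pi$. The total
curvature of $\Gamma_\omega$ is thus at most $\sqrt{12}\,\pi<4\pi$. By the theorems of
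Fenchel and F\'ary--Milnor, a multiply covered or knotted closed curve has total
curvature at least $4\pi$.
\end{proof}

\begin{remark}
The closed elasticae of \cite{LS85} are the rods with $m=0$. For the noncircular ones
\eqref{eq:jm} gives $R^2=-b$, so they all have $\beta_*=2$. The proof of
Theorem~\ref{thm:index} also shows that their Morse index as critical points of $\W$
alone is $2n-3$.
\end{remark}

\appendix

\section{Existence of minimizers}

\begin{proposition}\label{prop:exist}
For all $\beta>0$ and $\Lambda\in\R$, the energy $\EE$ attains its infimum on $\Rod$.
\end{proposition}

\begin{proof}
The class contains $(\Gamma_0,\Lambda)$. Let $(\gamma_i,u_i)$ be a minimizing sequence
with $\gamma_i(0)=0$. It is bounded in $H^2\times L^2$, so a subsequence converges
weakly to some $(\gamma,u)$, and $T_i\to T$ uniformly. In particular
$|\gamma'|\equiv1$. Project the linear homotopy between $T$ and $T_i$ radially to the
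sphere. For large $i$ it sweeps out an area of at most
\[
C\,\|T_i-T\|_{L^\infty}\big(\|T'\|_{L^1}+\|T_i'\|_{L^1}\big),
\]
which tends to zero. Hence $\omega(\gamma_i)\to\omega(\gamma)$. Since also
$\int u_i\,ds\to\int u\,ds$, the limit belongs to $\Rod$. It is a minimizer by weak
lower semicontinuity.
\end{proof}

\end{document}
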